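\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\i}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Whittle's formula in continuous time]{Whittle's formula and efficient estimation from continuous noisy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

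\begin{abstract}
We prove Local Asymptotic Normality (LAN), with Whittle's information matrix, for continuously observed stationary Gaussian processes with an arbitrary non-deterministic spectrum. For a signal in white noise the only assumption is differentiability of the spectral measure in quadratic mean. Without it the formula can fail, even in a linear model with finite Whittle information. For the mixed fractional Brownian motion we show that the maximum likelihood and Bayes estimators over a compact set are asymptotically efficient, for large time, small noise or both, and that the likelihood is almost surely unbounded on the full parameter space.
\end{abstract}
\maketitle

\section{Introduction}

A basic model for a long memory signal recorded in noise is the mixed fractional Brownian motion (fBm)
\begin{equation}\label{mfBm}
X_t=\sigma B^H_t+\sqrt\eps B_t,\qquad t\in[0,T].
\end{equation}
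Here $B^H$ is the fBm with Hurst exponent $H$, $B$ is an independent Brownian motion and $\eps>0$ is known. For $H>\frac34$ the law of this process is equivalent to that of $\sqrt\eps B$, see \cite{Ch01}. Hence $\theta=(H,\sigma^2)$ cannot be read off the path and has to be estimated.

The derivative of $X$ is a generalized stationary process with spectral density
\begin{equation}\label{fH}
f_\theta(\lambda)=\eps+\sigma^2a_H|\lambda|^{1-2H},\qquad a_H=\Gamma(2H+1)\sin(\pi H).
\end{equation}
Chigansky and Kleptsyna \cite{CK22} proved that the model is LAN as $T\to\infty$, with information rate given by Whittle's formula
\begin{equation}\label{Wh}
I(\theta)=\frac1{4\pi}\int_\Real h_\theta(\lambda)h_\theta(\lambda)^\top d\lambda,\qquad h_\theta=\nabla_\theta\log f_\theta,
\end{equation}
and deduced LAN as $\eps\to0$. Their proof solves a boundary value problem tied to the power law in \eqref{fH}. Cai and Zhang \cite{CZ25} carried this method over to the mixed fractional Ornstein--Uhlenbeck process.

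Three questions were left open.
\begin{enumerate}
\item Does \eqref{Wh} hold for a general Gaussian signal with stationary increments in white noise? See \cite[\S4.1]{CK22}.
\item Are the maximum likelihood and Bayes estimators in \eqref{mfBm} asymptotically efficient? See \cite[\S4.3]{CK22}.
\item Is the limit variance in estimating the drift of the Ornstein--Uhlenbeck process the same for all Gaussian driving noises, as \eqref{Wh} predicts? See \cite[\S2.2.1]{CK24}.
\end{enumerate}

We answer the first question in both directions. The formula holds whenever the spectral measure is differentiable in quadratic mean, with no condition on its shape, and it is false if one only asks that \eqref{Wh} be finite. The positive result does not need the white noise: a version of it holds for every non-deterministic process. This answers the third question for the stationary solution and any non-deterministic noise. The answer to the second question is yes for compact parameter sets, while on the full parameter space the maximum likelihood estimator does not exist.

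Section \ref{sec:lan} fixes the terminology. The results are stated in Section \ref{sec:main} and compared with earlier work in Section \ref{sec:dis}. Sections \ref{sec:prev}--\ref{sec:est} contain the proofs.

\section{The LAN property}\label{sec:lan}

Let $(\P^n_\theta)_{\theta\in\Theta}$ be a sequence of experiments with an open $\Theta\subseteq\Real^k$. Throughout, $\cZ$ is a standard normal vector in $\Real^k$.

\begin{defn}
The experiments are LAN along $\theta_n\in\Theta$, with nonsingular rate matrices $\phi_n\to0$, if for each $u\in\Real^k$
$$
\log\frac{d\P^n_{\theta_n+\phi_nu}}{d\P^n_{\theta_n}}=u^\top\cZ_n-\tfrac12|u|^2+o_{\P}(1),\qquad \cZ_n\xrightarrow{d}\cZ,
$$
under $\P^n_{\theta_n}$. If $\theta_n\equiv\theta_0$, they are LAN at $\theta_0$.
\end{defn}

LAN at $\theta_0$ implies H\'ajek's bound \cite{IKh,vdV}: for all estimators $\widehat\theta_n$ and any continuous symmetric loss $\ell\ge0$ with convex sublevel sets,
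\begin{equation}\label{Hajek}
\lim_{R\to\infty}\varliminf_{n\to\infty}\ \sup_{|\phi_n^{-1}(\theta-\theta_0)|\le R}\E_\theta\,\ell\big(\phi_n^{-1}(\widehat\theta_n-\theta)\big)\ge\E\,\ell(\cZ).
\end{equation}
Estimators which attain this bound are called efficient.

Let $\Theta_0\subset\Theta$ be compact and convex, with nonempty interior. The maximum likelihood estimator (MLE) is any measurable maximizer over $\Theta_0$ of the continuous version of the likelihood. A Bayes estimator is the posterior mean for a continuous positive prior density on $\Theta_0$.

\section{Main results}\label{sec:main}

\subsection{Large time asymptotics}
A \emph{spectral measure} is a symmetric Borel measure $\mu$ on $\Real$ such that $\int(1+\lambda^2)^{-m}d\mu<\infty$ for some $m$. It defines a centered Gaussian generalized stationary process $\xi$ by
$$
\E\,\xi(\varphi)^2=\|\widehat\varphi\|_\mu^2:=\frac1{2\pi}\int|\widehat\varphi|^2d\mu,\qquad \widehat\varphi(z)=\int e^{\i zt}\varphi(t)dt .
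$$
Let $\P^T_\mu$ be the law of $\{\xi(\varphi):\varphi\in C_c^\infty(0,T)\}$. If $\xi$ is a continuous stationary process, or the derivative of a continuous process with stationary increments started at zero, this amounts to observing the path on $[0,T]$.

Let $f$ be the density of the absolutely continuous part of $\mu$. The measure is \emph{non-deterministic} if it satisfies Krein's condition
\begin{equation}\label{Krein}
\int_\Real\frac{\log f(\lambda)}{1+\lambda^2}\,d\lambda>-\infty .
\end{equation}
In this case define
$$
V_\mu(x+\i y)=\frac1\pi\int_\Real\frac{y\log f(\lambda)}{(\lambda-x)^2+y^2}\,d\lambda,\qquad
w_\mu(\lambda)=\sup_{0<y\le1}e^{-V_\mu(\lambda+\i y)} .
$$
By Fatou's theorem, $1/f\le w_\mu<\infty$ a.e. If $f\ge\eps$, then $w_\mu\le1/\eps$.

Consider a family of spectral measures $\mu_\theta=s_\theta^2\nu$, where $\nu$ is symmetric and $\sigma$-finite and $s_\theta\ge0$ is even. Write $\P^T_\theta$ for $\P^T_{\mu_\theta}$ and $f_\theta$ for the density of the absolutely continuous part. Fix $\theta_0$ with $\mu_{\theta_0}$ non-deterministic, an even Borel function $w\ge w_{\mu_{\theta_0}}$ and a number $a>\frac12$. Define two norms,
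$$
\|r\|_A=\Big(\int r^2w\,d\nu\Big)^{1/2},\qquad
\|r\|_B=\operatorname*{ess\,sup}_{\nu}\ (1+|\lambda|)^a\frac{|r(\lambda)|}{s_{\theta_0}(\lambda)},
$$
with the conventions $0\cdot\infty=0/0=0$.

\begin{thm}\label{thm:lan}
Let $h:\Real\to\Real^k$ be even. Suppose that, in one of the norms $A$ and $B$, the components of $hs_{\theta_0}$ have finite norm and
\begin{equation}\label{dqm}
\big\|s_{\theta_0+v}-s_{\theta_0}-\tfrac12(v^\top h)s_{\theta_0}\big\|=o(|v|),\qquad v\to0 .
\end{equation}
Then $I=\frac1{4\pi}\int hh^\top d\lambda$ is finite and, for each $u\in\Real^k$, under $\P^T_{\theta_0}$ as $T\to\infty$,
$$
\log\frac{d\P^T_{\theta_0+u/\sqrt T}}{d\P^T_{\theta_0}}=u^\top\Delta_T-\tfrac12u^\top Iu+o_\P(1),\qquad\Delta_T\xrightarrow{d}N(0,I).
$$
If $I>0$, the family is LAN at $\theta_0$ with rate matrix $(TI)^{-1/2}$.
\end{thm}

The measures may have singular components which depend on $\theta$. These do not contribute to $I$. In the presence of white noise one can take $w=1/\eps$, and \eqref{dqm} becomes Le Cam's condition for i.i.d.\ samples, imposed on the spectral measure.

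\begin{cor}\label{cor:wn}
Let $X=G+\sqrt\eps B$, where $G$ is any continuous centered Gaussian process with stationary increments, independent of $B$. If the spectral measure $\mu_\theta$ of the derivative of $X$ is differentiable in quadratic mean, that is,
$$
\int\Big(\sqrt{d\mu_{\theta_0+v}}-\big(1+\tfrac12v^\top h\big)\sqrt{d\mu_{\theta_0}}\Big)^2=o(|v|^2),\qquad h\in L^2(\mu_{\theta_0}),
$$
then the conclusion of Theorem \ref{thm:lan} holds.
\end{cor}

\begin{rem}\label{rem:check}
Suppose that $\mu_\theta=f_\theta\,d\lambda$ and
$$
f_\theta(\lambda)\ge g(\lambda):=c\,(1+|\lambda|)^{a_0}\prod_{j=1}^p|\lambda-\lambda_j|^{a_j},
$$
where $g$ is even, $a_0,\lambda_j\in\Real$ and $a_1,\dots,a_p\ge0$. The Poisson integrals of $\log|\lambda-\lambda_j|$ and $\log|\lambda+\i|$ are $\log|z-\lambda_j|$ and $\log|z+\i|$, so one can take $w=C/g$. If $f_\theta(\lambda)$ is $C^1$ in $\theta$ for a.e.\ $\lambda$ and
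$$
\int\sup_\theta\frac{|\nabla f_\theta|^2}{f_\theta\,g}\,d\lambda<\infty,
$$
then, by dominated convergence, $s_\theta$ is continuously differentiable in the norm $A$. Locally in $\theta$, this covers \eqref{fH} with $g=\eps$ and the stationary mixed fractional Ornstein--Uhlenbeck process with $H>\frac34$ and $g=c(1+|\lambda|)^{-2}$.
\end{rem}

\subsection{Failure of the formula}
For $\beta>\frac12$ let
$$
\psi(\lambda)=\sum_{j\ge1}j^{-\beta}2^{j}\,\mathbf 1\big\{2\pi j\le|\lambda|\le2\pi j+2^{-j}\big\}.
$$
Let $G$ be the Gaussian process with stationary increments whose derivative has spectral density $\psi$. Consider estimation of $\theta>0$ from $X=\sqrt\theta\,G+B$, so that $f_\theta=1+\theta\psi$.

The score $h_\theta=\psi/(1+\theta\psi)$ is bounded and vanishes outside a set of finite measure. Thus $0<I(\theta)<\infty$ and $\log f_\theta$ is continuously differentiable in $L^2(\Real)$. So is $f_\theta^p$ for each $0<p<\frac12$, since $\int\psi^{2p}<\infty$. On the other hand, $\sqrt{f_\theta}$ is differentiable in $L^2(\Real)$ if and only if $\beta>1$.

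\begin{thm}\label{thm:ce}
For all $\beta>\frac12$ the measures $\P^T_\theta$ are equivalent to the Wiener measure. The family is LAN at each $\theta_0>0$ with rate $\mathcal I_T^{-1/2}$, where $\mathcal I_T$ is the Fisher information in the sample, and
\begin{enumerate}
\item $\lim\mathcal I_T/T=I(\theta_0)$ if $\beta>1$;
\item $\varliminf\mathcal I_T/T>I(\theta_0)$ if $\beta=1$;
\item $\varliminf\mathcal I_T/T^{1/\beta}>0$ if $\beta<1$.
\end{enumerate}
\end{thm}

In this scale of models, Whittle's formula holds exactly when Corollary \ref{cor:wn} applies. In particular, the square root in that corollary cannot be replaced by the logarithm or by any smaller power.

\subsection{Likelihood based estimators}
A continuous version of \eqref{dqm}, together with identifiability, suffices for efficiency.

\begin{thm}\label{thm:eff}
Let $\Theta$ be open and convex. Assume that all $\mu_\theta$ are non-deterministic, that $s_\theta>0$, and that
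\begin{enumerate}
\item the map $\theta\mapsto s_\theta-s_{\theta_0}$ is continuously differentiable, either in the norm $A$ with $w\ge\sup_\theta w_{\mu_\theta}$, or in the norm $B$ with $\inf_{\theta,\lambda}s_\theta/s_{\theta_0}>0$;
\item the matrix $I(\theta)$ in \eqref{Wh}, with $h_\theta=2\nabla s_\theta/s_\theta$, is positive definite;
\item for $\theta\ne\theta'$, $f_\theta\ne f_{\theta'}$ on a set of positive Lebesgue measure.
\end{enumerate}
Then the MLE and the Bayes estimators satisfy
$$
\E_\theta\,\ell\big(\sqrt T\,I(\theta)^{1/2}(\widehat\theta_T-\theta)\big)\xrightarrow[T\to\infty]{}\E\,\ell(\cZ)
$$
for every continuous $\ell$ of polynomial growth, uniformly on compact subsets of the interior of $\Theta_0$.
\end{thm}

\begin{cor}\label{cor:ou}
Let $G$ be any continuous centered Gaussian process with stationary increments whose derivative has a known non-deterministic spectral measure $\mu_G$. Let $X$ be the stationary solution of $dX_t=-\theta X_tdt+dG_t$, $\theta>0$. Then the model is LAN with $I(\theta)=1/(2\theta)$. For $\theta$ in the interior of $\Theta_0$, the MLE and the Bayes estimators satisfy $\sqrt T(\widehat\theta_T-\theta)\xrightarrow{d}N(0,2\theta)$, with convergence of all moments.
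\end{cor}

\begin{proof}
Take $\nu=\mu_G$ and $s_\theta=(\lambda^2+\theta^2)^{-1/2}$. On any interval $\Theta$ with compact closure in $(0,\infty)$, the hypotheses hold in the norm $B$ with $a=2$, and $h_\theta=-2\theta/(\lambda^2+\theta^2)$.
\end{proof}

\subsection{The mixed fBm: large time and small noise}
Now let $\Theta=(\frac34,1)\times(0,\infty)$ and let $I(\theta)$ be the matrix \eqref{Wh} for the density \eqref{fH} with $\eps=1$. Given sequences $T_n$, $\eps_n$ and $\theta_n=(H_n,\sigma_n^2)$, put
$$
N_n=T_n\,\eps_n^{-1/(2H_n-1)},\qquad L_n=\frac{2\log\eps_n^{-1}}{2H_n-1},\qquad
\phi_n=\frac1{\sqrt{N_n}}\begin{pmatrix}1&0\\ \sigma_n^2L_n&1\end{pmatrix}I(\theta_n)^{-1/2}.
$$

\begin{thm}\label{thm:mfbm}
Suppose that $\theta_n$ converges to an interior point of $\Theta_0$, that $N_n\to\infty$ and that $\log\eps_n=O(\log N_n)$. Then the model \eqref{mfBm} is LAN along $\theta_n$ with rate matrices $\phi_n$. The MLE and the Bayes estimators satisfy
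$$
\E_{\theta_n}\ell\big(\phi_n^{-1}(\widehat\theta_n-\theta_n)\big)\to\E\,\ell(\cZ)
$$
for every continuous $\ell$ of polynomial growth.
\end{thm}

This includes $T\to\infty$ with fixed $\eps$, $\eps\to0$ with fixed $T$, and both together, each uniformly in $\theta$. Within the neighborhoods in \eqref{Hajek}, the rate matrix changes only by a factor $\mathrm{Id}+O((1+L_n^2)/\sqrt{N_n})$. Hence these estimators are efficient. In particular, for fixed $T$ and $\eps\to0$,
$$
\eps^{-\frac1{4H-2}}(\widehat H-H)\xrightarrow{d}N(0,v),\qquad
\frac{\eps^{-\frac1{4H-2}}}{\log\eps^{-1}}(\widehat\sigma^2-\sigma^2)\xrightarrow{d}N\Big(0,\frac{\sigma^4v}{(H-\frac12)^2}\Big),
$$
where $v=[I(\theta)^{-1}]_{11}/T$. These are the constants in the lower bounds of \cite[Corollary 3.3]{CK22}.

Some restriction of the parameter set is necessary.

\begin{prop}\label{prop:unb}
For any fixed $T$ and $\eps$, the likelihood in the model \eqref{mfBm} is almost surely unbounded on $(\frac34,1)\times(0,\infty)$.
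\end{prop}

\section{A discussion}\label{sec:dis}

\subsection{On the information matrix}
Formula \eqref{Wh} goes back to Whittle \cite{W53}. In discrete time, efficient estimation under long memory was established in \cite{D89}, and LAN for spectral densities with a power singularity in \cite{CGLL}. High frequency and infill sampling are treated in \cite{BF18,ST23,CM25,CS26,Ca26}. These works concern finitely many observations, rather than a continuous record.

Ginovyan \cite{Gi84} and, in continuous time, Solev and Zerbet \cite{SZ01} obtained LAN type results for stationary Gaussian processes under regularity conditions on the spectral densities. The closest results for noisy fractional models are \cite{CK22,CZ25}. Corollary \ref{cor:ou} was known, for the solution with a given initial value, when $G$ is the fBm \cite{KL02} or the mixed fBm \cite{CK19}. To our knowledge, no earlier result covers an arbitrary non-deterministic spectrum, or assumes only quadratic mean differentiability.

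\subsection{On the assumptions}
Condition \eqref{Krein} cannot simply be dropped. If $f_\theta(\lambda)=e^{-|\lambda|}(1+\theta\mathbf 1\{|\lambda|\le1\})$, then \eqref{Wh} is finite, but the paths are analytic and any piece of a path determines $\theta$.

Theorem \ref{thm:ce} shows that an assumption such as \eqref{dqm} is needed even for processes equivalent to the Brownian motion, the class characterized in \cite{Sh66} and proposed in \cite{CK22}. We do not claim that \eqref{dqm} is necessary for each individual family, and we have no characterization of all families for which Whittle's formula holds.

In Theorem \ref{thm:mfbm} the condition $N_n\to\infty$ cannot be removed. If $N_n$ is bounded, the scaling \eqref{scale} turns laws with the same $H$ into restrictions of equivalent measures on a fixed interval, and $\sigma^2$ cannot be estimated consistently.

\subsection{On the methods}
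Our analytic tools come from the theory of orthogonal polynomials, see \cite{Si08}. Lemma \ref{lem:MN} is a continuous version of an inequality of M\'at\'e and Nevai \cite{MN80}. The first limit in Lemma \ref{lem:sz} is a relative of the theorem of M\'at\'e, Nevai and Totik \cite{MNT}, which Gubkin \cite{Gu20} extended to Krein systems. Counting eigenvalues by comparing two traces is Landau's idea \cite{La67}. Lemma \ref{lem:IK} follows the scheme of Ibragimov and Khasminskii \cite{IKh}. The mechanism behind Proposition \ref{prop:unb} is the one Hartigan \cite{Ha85} found for normal mixtures.

\section{The proofs preview}\label{sec:prev}

Let $\cD_T$ be the set of transforms $\widehat\varphi$ of complex $\varphi\in C_c^\infty(0,T)$, and let $\cH_T=\cH_T(\mu)$ be its closure in the norm $\|\cdot\|_\mu$. We write $\|\cdot\|$ for Hilbert space and operator norms and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. The constants $c,C>0$ may change from line to line.

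Under $\P^T_\mu$ the process $\xi$ is isonormal on the real subspace of $\cH_T$ generated by real $\varphi$. Let $S$ be a self-adjoint Hilbert--Schmidt operator which preserves this subspace, as do all operators built from even real multipliers. If $\alpha_j$ and $e_j$ are its eigenvalues and real orthonormal eigenvectors, put $\xi_j=\xi(e_j)$ and
$$
\cQ(S)=\tfrac12\sum_j\alpha_j(\xi_j^2-1).
$$
This is a double Wiener integral. It is linear in $S$, and $\E\cQ(S)^2=\frac12\|S\|_\HS^2$. By Lindeberg's theorem,
\begin{equation}\label{clt}
\|S_n\|\to0,\quad\|S_n\|_\HS^2\to2v\quad\Longrightarrow\quad\cQ(S_n)\xrightarrow{d}N(0,v).
\end{equation}

\begin{lem}\label{lem:G}
Suppose that $\|F\|^2_{\mu'}=\|F\|_\mu^2+\langle SF,F\rangle$ for $F\in\cD_T$, where $S$ is as above and all $\alpha_j>-1$. Then $\P^T_{\mu'}\sim\P^T_\mu$, and their densities $p'$ and $p$ satisfy:
\begin{enumerate}
\item if $\|S\|\le\frac12$, then
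$$
\big\|\log(p'/p)-\cQ(S)+\tfrac14\|S\|_\HS^2\big\|_{L^2(\P^T_\mu)}\le C\|S\|\big(\|S\|_\HS+\|S\|^2_\HS\big);
$$
\item $\int|p^{1/m}-p'^{1/m}|^m\le C_m(\|S\|_\HS\wedge1)^m$ for each integer $m\ge1$;
\item $\int\sqrt{pp'}\le\exp\big(-c\sum_j(\sqrt{1+\alpha_j}-1)^2\wedge1\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\xi_j$ are independent under both measures, with variances $1$ and $1+\alpha_j$. By Kakutani's theorem the measures are equivalent and
$$
\log\frac{p'}p=\cQ\big(S(1+S)^{-1}\big)+\frac12\sum_j\Big(\frac{\alpha_j}{1+\alpha_j}-\log(1+\alpha_j)\Big).
$$
Taylor's formula gives (1). The integral in (2) is at most $2$, so we may assume $\|S\|_\HS\le\frac12$. Its integrand is at most $|\log(p'/p)|^m(p+p')$. Under either measure, $\log(p'/p)$ is a Gaussian polynomial of degree two with $L^2$ norm at most $C\|S\|_\HS$. All $L^m$ norms of such polynomials are equivalent \cite[Ch.~5]{Ja97}, which gives (2). The integral in (3) equals $\prod_j\big(1+(b_j-1)^2/2b_j\big)^{-1/2}$, where $b_j=\sqrt{1+\alpha_j}$.
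\end{proof}

Thus everything depends on the operator $S$. We will factor $1+S$ through multiplication by the square root of the spectral measure. The Hilbert--Schmidt norm of a multiplication operator is an integral against the reproducing kernel of $\cH_T$. It therefore suffices to estimate this kernel, and no integral equation has to be solved.

\section{Proof of Theorem \ref{thm:lan}}

In this section $T\ge1$ and $\mu$ is non-deterministic.

\subsection{The reproducing kernel}

\begin{lem}\label{lem:MN}
For $F\in\cD_T$ and $z=x+\i y$, with $y^-=\max(-y,0)$,
\begin{equation}\label{MN}
|F(z)|^2\le2eT\exp\big(2Ty^--V_\mu(x+\i|y|+\i/T)\big)\|F\|_\mu^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $y\ge0$. Given a polynomial $p$ of degree at most $n$, replace each of its factors $\zeta-b$ with $|b|<1$ by $1-\bar b\zeta$, and call the result $p^o$. Then $|p|=|p^o|$ on the unit circle and $|p|\le|p^o|$ in the disc. For $|\zeta|\le1\le|b|$ and $0<r<1$,
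$$
|r\zeta-b|^2-r|\zeta-b|^2=(1-r)(|b|^2-r|\zeta|^2)\ge0 .
$$
Hence $|p(\zeta)|^2\le r^{-n}|p^o(r\zeta)|^2$.

Take $\zeta=e^{\i zT/n}$ and $r=e^{-1/n}$, and let $\omega$ be the harmonic measure of the upper half-plane at $z+\i/T$. The function $p^o(e^{\i zT/n})$ is bounded and holomorphic in this half-plane. So $F(z)=p(e^{\i zT/n})$ satisfies
$$
\log|F(z)|^2\le1+\int\log|F|^2d\omega .
$$
The Riemann sums of $\widehat\varphi$ have this form, converge pointwise and are uniformly bounded on $\Real$. By Fatou's lemma the inequality extends to $\cD_T$. The density of $\omega$ is at most $T/\pi$, so Jensen's inequality gives
$$
\int\log|F|^2d\omega\le\log\int|F|^2f\,d\omega-V_\mu(z+\i/T)\le\log\big(2T\|F\|_\mu^2\big)-V_\mu(z+\i/T).
$$
For $y<0$, apply this at $\bar z$ to the function $e^{\i Tz}\overline{F(\bar z)}$, which is in $\cD_T$ and has the same norm.
\end{proof}

Consequently, $\cH_T$ is a Hilbert space of entire functions, all of which satisfy \eqref{MN}. For any orthonormal basis $(e_j)$, its reproducing kernel on the diagonal is
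\begin{equation}\label{K}
K_T(\lambda)=\sum_j|e_j(\lambda)|^2=\sup_{F\in\cD_T}\frac{|F(\lambda)|^2}{\|F\|_\mu^2}\le2eTw_\mu(\lambda),\qquad\lambda\in\Real .
\end{equation}
Define the measure $d\rho_T=T^{-1}K_T\,d\mu$.

\begin{lem}\label{lem:dos}
For each $R>0$, $\varlimsup_T\rho_T([-R,R])\le2R$. Moreover, $\rho_T([-R,R])\le CR\log R$ for all $R\ge2$ and $T\ge1$.
\end{lem}

\begin{proof}
For $z=x+\i y$ with $y>0$ we have $y(1+\lambda^2)/|\lambda-z|^2\le4(1+|z|^2)/y$. Therefore, for any $M\ge0$,
\begin{equation}\label{Vb}
-V_\mu(z)\le M+c_M\frac{1+|z|^2}y,\qquad c_M=\frac4\pi\int\frac{(-\log f-M)^+}{1+\lambda^2}d\lambda\xrightarrow[M\to\infty]{}0 .
\end{equation}

Let $\mathcal N\subset\cH_T$ consist of the functions which vanish at given real points $t_1,\dots,t_d$, counted with multiplicity. Let $b$ be the supremum of $|F(x)|^2$ over $|x|\le R$ and unit vectors $F\in\mathcal N$. The codimension of $\mathcal N$ is at most $d$, so a basis adapted to $\mathcal N$ gives
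\begin{equation}\label{count}
T\rho_T([-R,R])\le2\pi d+b\,\mu([-R,R]).
\end{equation}
The mean of $y^-$ over the circle of radius $r$ about a real point $x$ is $r/\pi$. By Jensen's formula and \eqref{MN}, a unit vector $F\in\mathcal N$ satisfies
\begin{equation}\label{jensen}
\log|F(x)|^2\le\log(2eT)+\frac{2Tr}\pi+m_T(x,r)-2\sum_{j=1}^d\log^+\frac r{|t_j-x|},
\end{equation}
where $m_T(x,r)$ is the mean of $-V_\mu(\mathrm{Re}\,z+\i|\mathrm{Im}\,z|+\i/T)$ over this circle.

For the first claim, fix $r,\delta>0$ and let the $t_j$ be the points of $\frac{2\pi}{(1+\delta)T}\mathbb Z$ in $[-R-r,R+r]$. Uniformly in $|x|\le R$, we have $m_T(x,r)\le o(T)$ by \eqref{Vb}. Since $\int\log^+(r/|t|)dt=2r$, the sum in \eqref{jensen} is at least $(1+\delta)Tr/\pi-o(T)$. Hence $b\to0$, and \eqref{count} gives $\varlimsup\rho_T([-R,R])\le2(1+\delta)(R+r)$. Now let $r,\delta\to0$.

For the second claim, take $r=3R$ and all $t_j=0$. For $|x|\le R$ the sum in \eqref{jensen} is at least $d$. By \eqref{Vb} with $M=0$,
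$$
m_T(x,3R)\le CR^2\int_0^{2\pi}\frac{dt}{3R|\sin t|+1/T}\le CR\log(RT)\le CTR\log R .
$$
The measure $\mu([-R,R])$ grows at most polynomially. So the last term in \eqref{count} is at most $1$ if $d=\lceil C'TR\log R\rceil$ with $C'$ large enough.
\end{proof}

\subsection{A Szeg\H o type limit}
Let $\Pi_T$ be the orthogonal projection onto $\cH_T$ in $L^2(\mu/2\pi)$. We identify a function with the operator of multiplication by it.

\begin{lem}\label{lem:sz}
If $g$ is a bounded real Borel function with compact support, then both $T^{-1}\|g\Pi_T\|_\HS^2$ and $T^{-1}\|\Pi_Tg\Pi_T\|_\HS^2$ converge to $\frac1{2\pi}\int g^2d\lambda$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi^2=1$. The number $\kappa=\int\chi$ can be made arbitrarily close to $1$. Define
\begin{equation}\label{coh}
F_{T,x}(\lambda)=\sqrt T\,\widehat\chi\big(T(\lambda-x)\big)\in\cD_T .
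\end{equation}
The functions $|F_{T,x}|^2/2\pi$ form a rapidly decaying approximate identity. By Lebesgue's differentiation theorem, for Lebesgue a.e.\ $x$,
$$
\|F_{T,x}\|_\mu^2\to f(x),\qquad\langle gF_{T,x},F_{T,x}\rangle\to g(x)f(x).
$$
Since $|F_{T,x}(x)|^2=T\kappa^2$, it follows from \eqref{K} that $q_T:=K_Tf/T$ satisfies $\varliminf q_T\ge1$ a.e. The total variation distance between $\rho_T$ and the Lebesgue measure on $[-R,R]$ equals
$$
\rho_T([-R,R])-2R+2\int_{-R}^R(1-q_T)^+d\lambda .
$$
By Lemma \ref{lem:dos} it tends to zero. This proves the first limit, because $\|g\Pi_T\|_\HS^2=\frac T{2\pi}\int g^2d\rho_T$.

For the second limit only a lower bound is needed. Let $k_x\in\cH_T$ be the unit vector for which $F(x)=K_T(x)^{1/2}\langle F,k_x\rangle$, and put $g_T(x)=\langle gk_x,k_x\rangle$. Then
\begin{equation}\label{ber}
\|\Pi_Tg\Pi_T\|_\HS^2=\frac T{2\pi}\int\|\Pi_Tgk_x\|^2d\rho_T(x)\ge\frac T{2\pi}\int g_T^2\,d\rho_T .
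\end{equation}
The unit vector $e_x=F_{T,x}/\|F_{T,x}\|_\mu$ satisfies
$$
|\langle e_x,k_x\rangle|^2=\frac{\kappa^2f(x)}{q_T(x)\|F_{T,x}\|_\mu^2}\to\kappa^2
$$
in Lebesgue measure on bounded intervals. Also $\langle ge_x,e_x\rangle\to g(x)$ a.e., and
$$
|g_T(x)-\langle ge_x,e_x\rangle|\le2\|g\|_\infty\big(1-|\langle e_x,k_x\rangle|^2\big)^{1/2}.
$$
Letting $\kappa\to1$, we see that $g_T\to g$ in measure on bounded intervals. Since $|g_T|\le\|g\|_\infty$, the bound \eqref{ber} completes the proof.
\end{proof}

\subsection{The square root factorization}
Let $\mu=s^2\nu$. For a real function $r$, let $D_r:\cH_T(\mu)\to L^2(\nu/2\pi)$ be multiplication by $r$. Then $J=D_s$ is an isometry and
\begin{equation}\label{DHS}
\|D_r\|_\HS^2=\frac1{2\pi}\int r^2K_T\,d\nu .
\end{equation}
If $\mu'=s'^2\nu$ and $D=D_{s'-s}$ is Hilbert--Schmidt, then $\|F\|_{\mu'}=\|(J+D)F\|$. Since $J^*D$ is self-adjoint, the operator of Lemma \ref{lem:G} is
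\begin{equation}\label{S}
S=2J^*D+D^*D .
\end{equation}
Its eigenvalues exceed $-1$ if $\|S\|<1$. This is also true if $\mu'$ is non-deterministic, because a nonzero entire function cannot vanish $\mu'$-a.e.

The two norms can be treated together.
\begin{itemize}
\item In case $A$, put $\|\cdot\|_*=\|\cdot\|_A$ and call $\mu$ \emph{admissible} if $w_\mu\le w$.
\item In case $B$, let $\|\cdot\|_*$ be the norm $B$ with a smaller exponent $a'\in(\frac12,a)$. Call $\mu$ admissible if $c_0s_{\theta_0}\le s\le s_{\theta_0}/c_0$, where $c_0\in(0,1]$ is fixed.
\end{itemize}
Call a real function $g$ \emph{regular} for $\mu$ if $gs$ has finite norm $A$ or $B$, respectively. Put $g^M=g\,\mathbf 1\{|g|\le M,\,|\lambda|\le M\}$.

\begin{lem}\label{lem:norm}
Uniformly over admissible $\mu$ and $T\ge1$,
\begin{equation}\label{N}
\|D_r\|_\HS\le C\sqrt T\|r\|_*,\qquad\int(r/s)^2d\lambda\le C\|r\|_*^2 .
\end{equation}
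If $g$ is regular, then $\|(g-g^M)s\|_*\to0$ as $M\to\infty$.
\end{lem}

\begin{proof}
In case $A$, use \eqref{K}, \eqref{DHS}, the inequality $wf\ge1$ and dominated convergence. In case $B$, the kernel of $\mu$ is at most $c_0^{-2}$ times that of $\mu_{\theta_0}$. For $\mu_{\theta_0}$, Lemma \ref{lem:dos} and summation over dyadic intervals give $\sup_T\int(1+|\lambda|)^{-2a'}d\rho_T<\infty$, which proves the first bound. The other two claims follow from $\frac12<a'<a$.
\end{proof}

We will allow the base measure to move, under the following assumption.
\begin{itemize}
\item[(S)] $T_n\to\infty$, the measures $\mu=s^2\nu$ and $\mu_n=s_n^2\nu$ are admissible, and $\|s_n-s\|_*\to0$.
\end{itemize}
Under (S), the operators $D_r$ and $J_n=D_{s_n}$ act on $\cH_{T_n}(\mu_n)$. For $g$ regular for $\mu$, define the self-adjoint operator $A_n(g)=T_n^{-1/2}J_n^*D_{gs}$.

\begin{lem}\label{lem:mov}
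Assume {\rm(S)}.
\begin{enumerate}
\item If $g$ is bounded with compact support, then $T_n^{-1}\|gJ_n\|_\HS^2$ and $T_n^{-1}\|J_n^*gJ_n\|_\HS^2$ converge to $\frac1{2\pi}\int g^2d\lambda$.
\item If $g$ is regular, then $T_n^{-1/2}\|D_{gs}\|\to0$ and $\|A_n(g)\|_\HS^2\to\frac1{2\pi}\int g^2d\lambda<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_n=J_nJ_n^*$ and $P_n'$ be the projections in $L^2(\nu/2\pi)$ onto the closures of $s_n\cD_{T_n}$ and $s\cD_{T_n}$. On $\cD_{T_n}$ we have $(1-P_n')J_n=(1-P_n')D_{s_n-s}$. Hence $\|(1-P_n')P_n\|_\HS=o(\sqrt{T_n})$ by \eqref{N}. The same holds with $P_n$ and $P_n'$ interchanged, so $\|P_n-P_n'\|_\HS=o(\sqrt{T_n})$. Now (1) follows from Lemma \ref{lem:sz}, applied to $\mu$.

Next, \eqref{N} gives
\begin{equation}\label{trunc}
\varlimsup_nT_n^{-1/2}\|D_{gs}-g^MJ_n\|_\HS\le C\|(g-g^M)s\|_*\xrightarrow[M\to\infty]{}0 .
\end{equation}
Since $\|g^MJ_n\|\le M$ and $g^M\to g$ in $L^2(d\lambda)$, claim (2) follows from (1).
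\end{proof}

\begin{prop}\label{prop:loc}
Assume {\rm(S)}. Let $g$ be even and regular, and let $\mu_n'=s_n'^2\nu$ be spectral measures with $\|\sqrt{T_n}(s_n'-s_n)-\frac12gs\|_*\to0$. Put $v=\frac1{4\pi}\int g^2d\lambda$. Then, under $\P^{T_n}_{\mu_n}$,
$$
\log\frac{d\P^{T_n}_{\mu_n'}}{d\P^{T_n}_{\mu_n}}=\cQ(A_n(g))-\frac v2+o_\P(1),\qquad\cQ(A_n(g))\xrightarrow{d}N(0,v).
$$
\end{prop}

\begin{proof}
By \eqref{N}, the operator $D_n=D_{s_n'-s_n}$ satisfies $\|D_n-\frac12T_n^{-1/2}D_{gs}\|_\HS\to0$. Thus $\|D_n\|_\HS$ is bounded and, by Lemma \ref{lem:mov}, $\|D_n\|\to0$. It follows that $\|D_n^*D_n\|_\HS\to0$. The operator \eqref{S} therefore satisfies $\|S_n-A_n(g)\|_\HS\to0$. By Lemma \ref{lem:mov}, $\|A_n(g)\|\to0$ and $\|A_n(g)\|_\HS^2\to2v$. It remains to apply Lemma \ref{lem:G}(1) and \eqref{clt}.
\end{proof}

Theorem \ref{thm:lan} is the case $\mu_n=\mu=\mu_{\theta_0}$ and $g=u^\top h$. The components of $\Delta_T$ are $\cQ(A_n(h_i))$, and they converge jointly by linearity and the Cram\'er--Wold device. \qed

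\section{Proof of Theorem \ref{thm:ce}}

Let $W$ be the operator on $L^2(0,T)$ with the quadratic form $\frac1{2\pi}\int|\widehat\varphi|^2\psi\,d\lambda$. Truncating $\psi$ and passing to the limit, we get
$$
\|W\|_\HS^2=\frac1{\pi^2}\iint\frac{\sin^2(T(x-y)/2)}{(x-y)^2}\psi(x)\psi(y)\,dxdy\le C_T\sum_{i,j\ge1}\frac{(ij)^{-\beta}}{1+(i-j)^2}<\infty,
$$
since $\beta>\frac12$. By Lemma \ref{lem:G}, all $\P^T_\theta$ are equivalent to the Wiener measure.

Let $\mu=\mu_{\theta_0}$, $h=h_{\theta_0}$ and $B_T=\Pi_Th\Pi_T$. This operator is unitarily equivalent to $W(1+\theta_0W)^{-1}$. It is thus Hilbert--Schmidt, with norm at most $1/\theta_0$. For the parameter $\theta_0+v$ we have exactly $S=vB_T$. So the score is $\cQ(B_T)$ and $\mathcal I_T=\frac12\|B_T\|_\HS^2$. By Lemma \ref{lem:G}(1) and \eqref{clt}, LAN holds with rate $\mathcal I_T^{-1/2}$ as soon as $\mathcal I_T\to\infty$.

If $\beta>1$, then $h$ is regular in the norm $A$ with $w=1$, and Lemma \ref{lem:mov} gives claim (1).

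Let $\beta\le1$. Write $h=h'+h''$, where $h'=h\mathbf 1\{|\lambda|\le R\}$. Both parts are nonnegative, so
\begin{equation}\label{split}
\|B_T\|_\HS^2\ge\|\Pi_Th'\Pi_T\|_\HS^2+\|\Pi_Th''\Pi_T\|_\HS^2 .
\end{equation}
Consider the functions $F_j=F_{T,2\pi j}$ from \eqref{coh}, with integer $j\in[T^{1/\beta},2T^{1/\beta}]$. Since $\widehat\chi$ decays rapidly, $\sum_i|F_i|\le C\sqrt T$ on $\Real$. Using $|l|^{-\beta}\le j^{-\beta}(1+|l-j|)$, we obtain
$$
\sum_i|\langle F_i,F_j\rangle|\le C\sqrt T\int|F_j|(1+\theta_0\psi)\,d\lambda\le C+CT\sum_{l\ne0}\frac{|l|^{-\beta}}{(1+|l-j|)^3}\le C(1+Tj^{-\beta})\le C .
$$
By Schur's test the Gram matrix of $(F_j)$ has norm at most $C$. Hence $\sum_j\langle AF_j,F_j\rangle^2\le C\|A\|_\HS^2$ for any self-adjoint $A$.

For $T$ large we have $2\pi j>R$, and $T2^{-j}\to0$. Integrating over the $j$-th spike alone gives
$$
\langle h''F_j,F_j\rangle=\frac1{2\pi}\int_{|\lambda|>R}|F_j|^2\psi\,d\lambda\ge cTj^{-\beta}\ge c/2 .
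$$
So the last term in \eqref{split} is eventually at least $cT^{1/\beta}$, with $c$ independent of $R$. This proves (3). For $\beta=1$, Lemma \ref{lem:sz} yields $\varliminf\mathcal I_T/T\ge\frac1{4\pi}\int h'^2d\lambda+c/2$, and (2) follows as $R\to\infty$. \qed

\section{Proofs of Theorems \ref{thm:eff} and \ref{thm:mfbm}}\label{sec:est}

\subsection{The key lemmas}
The first lemma separates distinct parameter values.

\begin{lem}\label{lem:sep}
Assume {\rm(S)}. Let $d_n>0$ and $d_n\to d<\infty$, and let $\mu_n'=s_n'^2\nu$ be non-deterministic. Suppose that $\|(s_n'-s_n)/d_n-gs\|_*\to0$, where $g$ is regular, $1+dg>0$ and $\int g^2d\lambda>0$. Then, for some $c>0$ and all large $n$,
\begin{equation}\label{aff}
\int\sqrt{d\P^{T_n}_{\mu_n}d\P^{T_n}_{\mu_n'}}\le\exp(-cT_nd_n^2).
\end{equation}
If $g>0$ on a set of positive Lebesgue measure, then \eqref{aff} remains true when $\mu_n'$ is replaced by any larger measure to which Lemma \ref{lem:G} applies.
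\end{lem}

\begin{proof}
Choose $\gamma\ne0$ with $1+d\gamma>0$, and a bounded set $E$ of Lebesgue measure $|E|>0$ on which $|g-\gamma|\le|\gamma|/8$. Under the additional assumption, choose $\gamma>0$. Put $D_n=D_{s_n'-s_n}$ and $R_n=D_n/d_n-g^MJ_n$.

By \eqref{N} and \eqref{trunc}, we can fix $M$ so large that $g^M=g$ on $E$ and $16\|R_n\|_\HS^2/\gamma^2\le T_n|E|/4\pi$ for large $n$. Then $\|R_nF\|\le\frac14|\gamma|\|F\|$ on a subspace of codimension at most $T_n|E|/4\pi$.

Let $\beta_j\in[0,1]$ be the eigenvalues of $J_n^*\mathbf 1_EJ_n$. By Lemma \ref{lem:mov}(1), both $\sum\beta_j$ and $\sum\beta_j^2$ are asymptotic to $T_n|E|/2\pi$. Hence, for any $\delta>0$, at least $(1+o(1))T_n|E|/2\pi$ of the eigenvalues exceed $1-\delta$. On the span of their eigenvectors, $\|\mathbf 1_{E^c}J_nF\|\le\sqrt\delta\|F\|$. If $(M+|\gamma|)\sqrt\delta\le|\gamma|/8$, then $\|(g^M-\gamma)J_nF\|\le\frac14|\gamma|\|F\|$ on this span.

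The intersection of the two subspaces has dimension at least $cT_n$. On it,
$$
\big|\,\|F\|_{\mu_n'}-(1+d_n\gamma)\|F\|_{\mu_n}\big|\le\tfrac12d_n|\gamma|\,\|F\|_{\mu_n}.
$$
By the min-max principle, at least $cT_n$ eigenvalues of $S$ satisfy $|\sqrt{1+\alpha_j}-1|\ge\frac12d_n|\gamma|$. Lemma \ref{lem:G}(3) now gives \eqref{aff}. If $\gamma>0$, only the lower bound on $\|F\|_{\mu_n'}$ is used, and it persists when $\mu_n'$ increases.
\end{proof}

The second lemma converts bounds on the likelihood into properties of the estimators. Fix a compact convex $\Theta_1\subset\Theta$ whose interior contains $\Theta_0$. Let $\theta_n$ converge to an interior point of $\Theta_0$, let $\Psi_n\to0$ be nonsingular matrices, and put
$$
Z_n(u)=\frac{d\P^n_{\theta_n+\Psi_nu}}{d\P^n_{\theta_n}},\qquad\theta_n+\Psi_nu\in\Theta_1,
$$
where all the measures are assumed equivalent.

\begin{lem}\label{lem:IK}
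Let $m=2k$ and $I>0$. Suppose that under $\P^n_{\theta_n}$, for all large $n$,
\begin{itemize}
\item[(a)] the finite dimensional distributions of $Z_n$ converge to those of $\exp(u^\top\Delta-\frac12u^\top Iu)$, where $\Delta\sim N(0,I)$;
\item[(b)] $\E|Z_n^{1/m}(u)-Z_n^{1/m}(v)|^m\le C(1+|u|)^C|u-v|^m$ for $|u-v|\le\sqrt k$;
\item[(c)] $\E Z_n^{1/2}(u)\le Ce^{-c|u|}$.
\end{itemize}
Then, for the MLE and for the Bayes estimators, $\widehat u_n=\Psi_n^{-1}(\widehat\theta_n-\theta_n)$ converges in distribution to $N(0,I^{-1})$, and $\E e^{c'|\widehat u_n|}$ is bounded for some $c'>0$.
\end{lem}

\begin{proof}
Let $Y_n=Z_n^{1/m}$ and $U_n=\Psi_n^{-1}(\Theta_0-\theta_n)$. For large $n$, the field $Y_n$ is defined on every unit lattice cube $Q$ which meets $U_n$. Let $R$ be the distance from $Q$ to the origin. By (b) and Kolmogorov's criterion, $Y_n$ has a continuous version, whose H\"older constant $\Gamma_Q$ of order $\frac14$ on $Q$ satisfies $\E\Gamma_Q\le C(1+R)^C$. Approximating by a grid of mesh $\delta\le1$ and using (c), we get
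$$
\E\sup_QY_n\le C\delta^{-k}e^{-cR/k}+C(1+R)^C\delta^{1/4}.
$$
With $\delta=e^{-cR/2k^2}$, this is exponentially small in $R$. Summing over the cubes, we find $c_1>0$ such that
$$
\Xi_n=\sup_{u\in U_n}e^{c_1|u|}Y_n(u)\qquad\text{satisfies}\qquad\E\,\Xi_n\le C .
$$

By (a) and (b), $Z_n$ converges weakly in the uniform norm on every ball, and $\Xi_n$ controls it outside large balls. The prior density at $\theta_n+\Psi_nu$ is bounded above and below, and tends to a constant locally uniformly in $u$. Hence both the maximizer and the posterior mean converge in distribution to their common value $I^{-1}\Delta$ for the limit field.

For the MLE, $Y_n(\widehat u_n)\ge Y_n(0)=1$, so $e^{c_1|\widehat u_n|}\le\Xi_n$. For the Bayes estimator, let $\Gamma$ be the H\"older constant on $[0,1]^k$. On this cube, $Y_n(u)\ge\frac12$ for $|u|\le(2+2\Gamma)^{-4}$. Thus $\int_{U_n}Z_n\,du\ge c(1+\Gamma)^{-4k}$ and, for all $R>0$,
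$$
|\widehat u_n|\le R+C(1+\Gamma)^{4k}\,\Xi_n^m\,e^{-c_1R}.
$$
Optimizing in $R$ gives $|\widehat u_n|\le C\log(2+\Gamma+\Xi_n)$, which proves the moment bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eff}}
All $\mu_\theta$ with $\theta\in\Theta_1$ are admissible, with a suitable $c_0$ in case $B$. By \eqref{N}, \eqref{S} and Lemma \ref{lem:G}, their laws are equivalent, and the densities satisfy
\begin{equation}\label{hold}
\int|p_\theta^{1/m}-p_{\theta'}^{1/m}|^m\le C\big(\sqrt T\|s_\theta-s_{\theta'}\|_*\big)^m .
\end{equation}
In particular, the likelihood has a continuous version.

Take any $T_n\to\infty$ and $\theta_n\to\theta$ in the interior of $\Theta_0$, and let $\Psi_n=T_n^{-1/2}\mathrm{Id}$. We verify the conditions of Lemma \ref{lem:IK}. By continuous differentiability, Proposition \ref{prop:loc} applies with $g=u^\top h_\theta$ and gives (a) with $I=I(\theta)$. Condition (b) follows from \eqref{hold}.

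Condition (c) follows if, for some $c>0$ and all large $T$,
\begin{equation}\label{sep}
\int\sqrt{d\P^T_\vartheta\,d\P^T_{\vartheta'}}\le\exp\big(-cT(|\vartheta-\vartheta'|^2\wedge1)\big),\qquad\vartheta,\vartheta'\in\Theta_1 .
\end{equation}
Suppose not. Then \eqref{sep} fails with $c=1/n$ along some $T_n\to\infty$, $\vartheta_n\to\vartheta$ and $\vartheta_n'\to\vartheta'$. With $d_n=|\vartheta_n'-\vartheta_n|\to d$, we may assume that $(\vartheta_n'-\vartheta_n)/d_n$ tends to a unit vector $e$. Lemma \ref{lem:sep} applies with $g=\frac12e^\top h_\vartheta$ if $d=0$, and with $g=(s_{\vartheta'}/s_\vartheta-1)/d$ if $d>0$. In both cases $\int g^2d\lambda>0$, by assumptions (2) and (3). This is a contradiction.

Finally, by the second bound in \eqref{N},
$$
\varlimsup_n\|h_{\theta_n}-h_\theta^M\|_{L^2(d\lambda)}\le C\|(h_\theta-h^M_\theta)s_\theta\|_*
$$
componentwise. Hence $I(\theta_n)\to I(\theta)$. Lemma \ref{lem:IK} gives the claimed limit along every sequence $(T_n,\theta_n)$, and therefore uniformly on compacts. \qed

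\subsection{Proof of Theorem \ref{thm:mfbm}}
Let $s_\theta=(1+k_\theta)^{1/2}$, where $k_\theta=\sigma^2a_H|\lambda|^{1-2H}$, and take $\nu=d\lambda$ and $w=1$. Let $[H_1,H_2]$ be the range of $H$ on $\Theta_1$. For $H$ in this interval and all $\sigma^2>0$,
\begin{equation}\label{grad}
\begin{aligned}
|\nabla_{(H,\log\sigma^2)}s_\theta|^2&\le C(1+\log^2|\lambda|)\,(k_\theta\wedge k_\theta^2)\\
&\le C(1+\sigma^4)(1+\log^2|\lambda|)\big(|\lambda|^{1-2H_2}\wedge|\lambda|^{2-4H_1}\big).
\end{aligned}
\end{equation}
The last function is integrable, because $\frac34<H_1\le H_2<1$. The family is identifiable and the two components of $h_\theta$ are linearly independent. So the model with $\eps=1$ satisfies the assumptions of Theorem \ref{thm:eff}.

For this model, \eqref{sep} extends to $\vartheta\in\Theta_1$ and all $\vartheta'\in[H_1,H_2]\times(0,\infty)$. Indeed, the argument by contradiction has only two new cases, in both of which we take $d_n=1$.
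\begin{itemize}
\item If the second coordinate of $\vartheta_n'$ tends to $0$, then $\|s_{\vartheta_n'}-1\|_*\to0$, and Lemma \ref{lem:sep} applies with $g=1/s_\vartheta-1$.
\item If it tends to $\infty$, lower it to a constant so large that the resulting $g$ is positive on $[1,2]$, and use the last assertion of Lemma \ref{lem:sep}.
\end{itemize}

Now drop the index from $T_n,\eps_n,N_n,L_n$. As in \cite{CK22}, we use self-similarity. With $\tau=\eps^{1/(2H_n-1)}$, the process $(\eps\tau)^{-1/2}X_{\tau t}$, $t\in[0,N]$, is a mixed fBm with unit noise intensity and parameter
\begin{equation}\label{scale}
\widetilde\theta=(H,\widetilde\sigma^2),\qquad\widetilde\sigma^2=\sigma^2e^{-L(H-H_n)}.
\end{equation}
This transformation of the data preserves likelihood ratios and fixes $\theta_n$.

Let $\Psi_n=\phi_nI(\theta_n)^{1/2}$ and $\Lambda=1+|L|=O(\log N)$. For $\theta=\theta_n+\Psi_nu\in\Theta_1$, put
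$$
x=\frac{\sigma^2}{\sigma_n^2}-1=\frac{Lu_1+u_2/\sigma_n^2}{\sqrt N},\qquad
\widetilde u=\sqrt N\Big(H-H_n,\ \sigma_n^2\log\frac{\widetilde\sigma^2}{\sigma_n^2}\Big).
$$
Then $\widetilde u_1=u_1$ and $\widetilde u_2=u_2+\sigma_n^2\sqrt N\big(\log(1+x)-x\big)$. On $\Theta_1$ the quantity $1+x$ is bounded away from $0$ and $\infty$. Hence $|x|\le C\Lambda(|u|\wedge|\widetilde u|)/\sqrt N$, and
\begin{equation}\label{uu}
|\widetilde u-u|\le C\frac{\Lambda^2}{\sqrt N}\big(|u|\wedge|\widetilde u|\big)^2,\qquad
\Big\|\frac{\partial\widetilde u}{\partial u}\Big\|\le1+C\frac{\Lambda^2}{\sqrt N}|u| ,
\end{equation}
where $\Lambda^2/\sqrt N\to0$. We check the conditions of Lemma \ref{lem:IK}.

(a) By \eqref{uu}, $\sqrt N(\widetilde\theta-\theta_n)-u\to0$ locally uniformly in $u$. Proposition \ref{prop:loc}, with $N$ in place of $T_n$, gives (a). Together with the continuity of $I(\cdot)$, it also gives LAN with the matrices $\phi_n$.

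(b) We have $\widetilde\sigma^2\le C\exp(|Lu_1|/\sqrt N)$. This is bounded if $|u|\le\sqrt N/\Lambda$. Otherwise $|u|\ge N^{1/3}$ and $\widetilde\sigma^2\le Ce^{|L|}\le N^C$. In both cases $\widetilde\sigma^2\le C(1+|u|)^C$. By \eqref{grad} and \eqref{uu}, the derivative of $u\mapsto\sqrt Ns_{\widetilde\theta}$ is therefore bounded in $L^2(\Real)$ by $C(1+|u|)^C$. Now apply \eqref{hold}, which is valid on all of $\Theta$ because $w=1$.

(c) The extended bound \eqref{sep} gives $\E Z_n^{1/2}(u)\le\exp(-c(|\widetilde u|^2\wedge N))$. By \eqref{uu}, $|u|\le1+C|\widetilde u|^2$. Also $|u|\le C\Lambda\sqrt N\le N$, since $\Theta_1$ is bounded. Hence $|\widetilde u|^2\wedge N\ge c|u|-C$.

Lemma \ref{lem:IK} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:unb}}
Take the law of $\sqrt\eps B$ as the reference measure. Then $S$ is the integral operator on $L^2(0,T)$ with kernel $\eps^{-1}\sigma^2H(2H-1)|t-s|^{2H-2}$.

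Let $H_n\downarrow\frac34$ and choose $\sigma_n^2$ so that $\|S_n\|_\HS=1$. The kernel is not square integrable at $H=\frac34$, so $\sigma_n\to0$. By Schur's test, $\|S_n\|\le C\sigma_n^2\to0$. Hence $S_n\to0$ weakly in the Hilbert--Schmidt class. Passing to a subsequence, we may assume that $|\tr S_lS_n|\le1/n$ for $l<n$.

By Lemma \ref{lem:G}(1), the log-likelihood at $(H_n,\sigma_n^2)$ is $\ell_n=\cQ(S_n)-\frac14+o_\P(1)$. Applying \eqref{clt} to linear combinations, we see that $(\ell_{n+1},\dots,\ell_{n+p})$ converges in distribution to $p$ independent $N(-\frac14,\frac12)$ variables. Thus, for all $x$ and $p$,
$$
\P\big(\sup_n\ell_n\le x\big)\le\P\big(N(-\tfrac14,\tfrac12)\le x\big)^p .
$$
Letting $p\to\infty$ shows that $\sup_n\ell_n=\infty$ almost surely. The same is true under every $\P^T_\theta$, since all the measures are equivalent. \qed

\end{document}
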